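\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1.0in]{geometry}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{Exact characterization of density oscillations in confined Fermi gases at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hard walls produce Friedel oscillations in the density of a Fermi gas. At finite temperature, their number and positions have been described by approximations that require strong degeneracy. Here, the oscillations of an ideal Fermi gas in a one-dimensional box are characterized rigorously for every temperature and confinement. In the canonical ensemble, the density of $N$ fermions is shown to have exactly $N$ peaks at all temperatures. In the grand canonical ensemble, the number of peaks differs by less than one from an explicit function of the degeneracy and confinement parameters, and a parity rule fixes it exactly. An explicit interval is also found for the position of each extremum. In both ensembles, the off-centre peaks and dips lie on opposite sides of an explicit plateau, and amplitudes decrease strictly from the walls to the centre. The error of the previously proposed finite-temperature peak count turns out to be unbounded. The proofs rest on counting the zeros of a heat flow generated by the occupation numbers.
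\end{abstract}
\noindent Keywords: Quantum size effects; Friedel oscillations; Canonical ensemble; Sturm theory

\section{Introduction}
The wave nature of particles makes the thermodynamics of a confined gas depend on the size of its container \cite{pathria}. It also makes the equilibrium density non-uniform. A Maxwell--Boltzmann gas is depleted in a layer next to each wall \cite{qbl}, and in a Fermi gas this layer is followed by Friedel oscillations \cite{friedel}. These are strongest in one dimension (1D), where their detection with ultracold atoms has been proposed \cite{riechers}.

At zero temperature, the shape of the profile is well understood. The density of $N$ spinless fermions has $N$ peaks in a box, and also in a harmonic trap \cite{gleisberg}. At finite temperature, the damping of the oscillations has been obtained from closed-orbit theory \cite{roccia}, and the profile near a wall is known in the limit of large $N$ \cite{lacroix}. Recently, Mystilidis, Tserkezis and Fikioris \cite{gibbs} located the first peak at zero temperature and discussed heating qualitatively as a Fourier filter. Such results do not decide how many peaks a finite system has at finite temperature. The inner peaks can be exponentially small, so even a very small error in the density can change their number.

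The closest earlier work is that of Firat, Sisman and Aydin \cite{fsa}. They replaced the Fermi--Dirac (FD) function by a step or a ramp and derived approximate numbers, positions, averages and envelopes of the oscillations in a degenerate gas. In terms of the degeneracy parameter $\Lambda$ and the confinement parameter $\alpha$, they gave the number of peaks as $\lfloor\sqrt\Lambda/\alpha\rfloor$ at both zero and finite temperature.

In this study, the same system is treated with no approximation and no restriction on its parameters. We first consider a fixed number $N$ of particles and prove that the density has exactly $N$ peaks, however high the temperature is. We then determine the exact number of peaks for FD statistics and enclose the position of every extremum. For both ensembles, we find the level about which the density oscillates and prove that the amplitudes decrease towards the centre. To our knowledge, these results are new. They combine two known ingredients, the recursion for occupation numbers \cite{schonhammer,barghathi} and the theorem of Sturm and P\'olya that heat conduction creates no sign changes \cite{sturm,polya,angenent}. Applying that theorem to combinations of a solution and its translates is a familiar device in the theory of parabolic equations \cite{af}.

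\section{Density distribution of confined Fermi gases at finite temperature}
Consider spinless ideal fermions of mass $M$ between hard walls at $x=0$ and $x=L$, at a temperature $T>0$. As in Ref.~\cite{fsa}, let $\tilde x=x/L$, $\alpha=h/(\sqrt{8Mk_BT}L)$ and $\Lambda=\mu/k_BT$, where $\mu$ is the chemical potential. We abbreviate
\[
\tau=\alpha^2,\qquad q_j=e^{-\tau j^2},\qquad z=e^{\Lambda},\qquad \theta=2\pi\tilde x .
\]
Level $j\ge1$ has the eigenfunction $\sqrt{2/L}\sin(\pi j\tilde x)$, the Boltzmann factor $q_j$ and a mean occupation $f_j$. With $N=\sum_{j\ge1}f_j$, the density in units of $N/L$ is
\begin{equation}\label{density}
\tilde n=\frac2N\sum_{j\ge1}f_j\sin^2(\pi j\tilde x)=\tilde n_*-\frac{D(\theta)}{N},
\end{equation}
where
\begin{equation}\label{D}
\tilde n_*=1+\frac{f_0}{2N},\qquad D(\theta)=\frac{f_0}{2}+\sum_{j\ge1}f_j\cos j\theta .
\end{equation}
The auxiliary number $f_0\ge0$ cancels in Eq.~\eqref{density}. It will be chosen so that $\tilde n_*$ is the plateau about which the density oscillates. In both ensembles $f_j=O(q_j)$, so $D$ is an even analytic function on the circle of length $2\pi$. The walls correspond to $\theta=0$ and the centre to $\theta=\pi$. The slope of the density is a positive multiple of
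\begin{equation}\label{S}
S(\theta)=-D'(\theta)=\sum_{j\ge1}jf_j\sin j\theta .
\end{equation}

We shall prove that all zeros of $S$ in $(0,\pi)$ are simple. Denote its zeros in $[0,\pi]$ by
\[
0=\theta_0<\theta_1<\dots<\theta_P=\pi .
\]
Since $S'(0)>0$ and $S$ is odd about $\pi$, the box then contains $P$ peaks and $P-1$ dips, and $S$ changes sign $2P$ times around the circle. The point $\theta_m$ is a peak for odd $m$ and a dip for even $m>0$.

\subsection{Density oscillations of a 1D Fermi gas as a heat flow}
The heat flow $e^{t\partial^2}$ on the circle multiplies the $j$th Fourier coefficient by $e^{-j^2t}$. Also, $\pi\delta(\theta)=\frac12+\sum_{j\ge1}\cos j\theta$. Therefore the operation $f_j\mapsto q_j(1-f_j)$, for $j\ge0$, acts on $D$ as
\begin{equation}\label{step}
D\mapsto e^{\tau\partial^2}(\pi\delta-D).
\end{equation}
The occupations in both ensembles obey a relation of this form, so we need to know how it affects zeros.

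Let $V(g)$ be the number of sign changes of a continuous function $g$ around the circle, with $V(0)=0$. It is even, and it cannot increase under pointwise limits. The Sturm--P\'olya theorem \cite{sturm,polya} states that
\begin{equation}\label{SP}
V(e^{t\partial^2}g)\le V(g)\qquad\text{for all }t>0 .
\end{equation}
By a \emph{kick} at the point $\sigma$, we mean the instantaneous addition of a real multiple of either $\delta(\theta-\sigma)$ or $\delta'(\theta-\sigma)$. Let $w(t,\theta)$ start from a real analytic function, obey $w_t=w_{\theta\theta}$, and receive $K$ kicks at times in $[0,t_1)$. At the time of a kick, $w(t)$ denotes the function before the kick. Away from the kicked points, $w$ is smooth across these times. We assume that $w(0)\not\equiv0$ or that there is a nonzero kick at $t=0$. Then $w(t)$ is analytic and not identically zero for each $t>0$, because the heat flow is injective. We claim that
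\begin{equation}\label{count}
V(w(t_1))\le V(w(0))+2K-2J,
\end{equation}
where $J$ is the number of multiple zeros, that is, of pairs $(t,\theta)$ with $0<t\le t_1$ and $w=w_\theta=0$.

To account for a kick, multiply the current function by a nonnegative cutoff that vanishes near $\sigma$. In the gap, place a multiple of a narrow unimodal bump or of its derivative. This inserts at most two adjacent signs into a cyclic sequence of signs. It raises $V$ by at most three, and hence by at most two, since $V$ is even. Applying Eq.~\eqref{SP} and shrinking the gap shows that each kick adds at most two sign changes.

To account for multiple zeros, let $w(t)$ have a zero of order $r$ at $\theta$. The heat equation and Taylor's formula give the standard expansion \cite{af}
\[
w(t-\eta^2,\theta+\eta\xi)=\frac{\partial_\theta^rw(t,\theta)}{r!}\,\eta^rH_r(\xi/2)+O(\eta^{r+1}),
\]
where the Hermite polynomial $H_r$ has $r$ simple real zeros. Just before time $t$, there are thus at least $r$ sign changes near $\theta$. At time $t$, one remains if $r$ is odd and none if $r$ is even. Every multiple zero therefore removes at least two sign changes. Adding up gains and losses proves Eq.~\eqref{count}.

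We also need a criterion for the ordering of the amplitudes $A_m=|D(\theta_m)|$. Suppose that the zeros of $S$ in $(0,\pi)$ are simple and that
\begin{subequations}\label{conditions}
\begin{align}
&(-1)^mD(\theta_m)>0\quad\text{for }0\le m\le P-1,\label{alt}\\
&D(\theta+\sigma)+D(\theta-\sigma)\ \text{has no multiple zero in $(0,\pi)$, for any }0<\sigma<\pi/2 .\label{shift}
\end{align}
\end{subequations}
Then
\begin{equation}\label{decay}
A_0>A_1>\dots>A_P .
\end{equation}
Indeed, $A_0>A_1$ because $f_0\ge0$ and all other $f_j$ are positive. Assume that $A_{m-1}>A_m$ but $A_{m+1}\ge A_m$. The function $(-1)^mD$ increases on $[\theta_{m-1},\theta_m]$ from $-A_{m-1}$ to $A_m$. The function $(-1)^{m+1}D$ increases on $[\theta_m,\theta_{m+1}]$ from $-A_m$ to a value of modulus $A_{m+1}$, which must be $+A_{m+1}$. Let $p_1(\zeta)$ and $p_2(\zeta)$ be the slopes of these two functions at the points where they take the value $\zeta\in[-A_m,A_m]$. We have
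\[
p_1(-A_m)>0=p_2(-A_m),\qquad p_1(A_m)=0\le p_2(A_m),
\]
so the slopes agree for some $\zeta>-A_m$. This gives points $0<\theta'<\theta''\le\pi$ with $D(\theta')+D(\theta'')=0$ and $D'(\theta')+D'(\theta'')=0$. Taking $\sigma=(\theta''-\theta')/2$ contradicts Eq.~\eqref{shift}, and Eq.~\eqref{decay} follows by induction.

\subsection{Characterization of density oscillations in the canonical ensemble}
The partition function $Z_N$ of $N$ fermions is the $N$th elementary symmetric function of $q_1,q_2,\dots$, with $Z_0=1$. Removing a particle from level $j$ leaves $N-1$ particles with that level empty. This gives the known recursion \cite{schonhammer,barghathi}
\begin{equation}\label{recursion}
Z_Nf_j^{(N)}=Z_{N-1}\,q_j\bigl(1-f_j^{(N-1)}\bigr).
\end{equation}
It holds also for $j=0$, where $q_0=1$, if we choose
\begin{equation}\label{f0}
f_0^{(N)}=\frac{1}{Z_N}\sum_{l\ge0}(-1)^lZ_{N+l}.
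\end{equation}
Here $f_0^{(0)}=\prod_{j\ge1}(1-q_j)>0$. The Bonferroni inequalities for independent events of probabilities $q_j$ give $f_0^{(N)}\ge0$ for all $N$.

Write $D_N$ for the function in Eq.~\eqref{D}. Let $v$ be the heat flow that starts from the positive constant $D_0$ and receives the kick $(-1)^{N+1}Z_N\pi\delta$ at time $N\tau$, for $N=0,1,2,\dots$ By Eqs.~\eqref{step} and \eqref{recursion},
\begin{equation}\label{v}
v(N\tau,\theta)=(-1)^NZ_ND_N(\theta).
\end{equation}
A single flow thus contains the profiles for all particle numbers at the given temperature.

Since the level spacing grows with $j$, the gas approaches its ground state when $N\to\infty$ at fixed $\tau$. To quantify this, write the occupied levels as $i+\lambda_i$ with $0\le\lambda_1\le\dots\le\lambda_N$. The weight of a configuration relative to the ground state is at most $\kappa^{\lambda_N}$, where $\kappa=e^{-2\tau N}$. Summing over the $N$ nonnegative increments of the sequence $\lambda_i$ shows that the mean of $\lambda_N$ is at most $N\kappa(1-\kappa)^{-N-1}$. In any configuration, the indices of the levels whose occupation differs from the ground state add up to at most $3N^2\lambda_N$. Finally, removing the highest particle gives $Z_{N+1}/Z_N\le\sum_{j>N}q_j$, so $f_0^{(N)}=1+O(e^{-\tau N^2})$. Hence, uniformly in $\theta$,
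\begin{equation}\label{dirichlet}
D_N(\theta)=\frac{\sin[(N+\frac12)\theta]}{2\sin(\theta/2)}+O\bigl(N^3e^{-2\tau N}\bigr),
\end{equation}
and the same error bound holds for the first derivative.

Put $d=\pi/(N+\frac12)$. At the $2N$ points $ld$, $l=1,\dots,2N$, the derivative of the leading term has sign $(-1)^l$ and modulus at least $N/2$. At $ld\pm d/4$, the leading term itself takes values of opposite signs and of modulus at least $\sqrt2/4$. For large $N$, the function $D_N$ therefore changes sign in every interval $(ld-d/4,ld+d/4)$, and
\begin{equation}\label{lower}
V(D_N)\ge2N,\qquad V(D_N')\ge2N .
\end{equation}

Now apply Eq.~\eqref{count} to $v$ and to $v_\theta$ on $[0,N\tau]$. Each starts without sign changes and receives $N$ kicks, so Eq.~\eqref{lower} forces $J=0$. As $N$ is arbitrarily large, neither $v$ nor $v_\theta$ has a multiple zero at any positive time. For any $n\ge1$ and large $N$, Eq.~\eqref{count} on $[0,n\tau]$ and on $[n\tau,N\tau]$ gives
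\[
V(D_n')\le2n,\qquad 2N\le V(D_N')\le V(D_n')+2(N-n),
\]
and likewise for $D_n$. Both $D_n$ and $D_n'$ thus have exactly $2n$ zeros on the circle, all simple. Consequently,
\begin{equation}\label{canonical}
P=N\qquad\text{for every }N\ge1\text{ and every }\alpha>0 .
\end{equation}
By Rolle's theorem, exactly one zero of $D_n'$ lies between consecutive zeros of $D_n$. This proves Eq.~\eqref{alt}, in this ensemble even for $m=P$.

It remains to prove Eq.~\eqref{shift}. Suppose that it fails for some $D_n$ and some $\sigma$, and consider the even function
\[
w(t,\theta)=v(t,\theta+\sigma)+v(t,\theta-\sigma),\qquad 0\le t\le N\tau,
\]
with $N>n$ large. It starts from a positive constant and receives $2N$ kicks. It has a multiple zero at $\theta=0$ whenever $v(t,\sigma)=0$, and one at $\theta=\pi$ whenever $v(t,\pi+\sigma)=0$.

The arc $(\sigma,\pi+\sigma)$ contains no zero of $v(0)$. It contains at least $N$ zeros of $v(N\tau)$, because the closed arc obtained by trimming $d/4$ from each end has length $Nd$ and so contains at least $N$ of the points $ld$. Near the arc, $v$ is smooth and has only simple zeros, so zeros can enter only through the two endpoints, one at a time. This accounts for at least $N$ multiple zeros of $w$. The assumed zero at time $n\tau$ and its mirror image add two more. Eq.~\eqref{count} yields
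\begin{equation}\label{upperw}
V(w(N\tau))\le4N-2(N+2)=2N-4 .
\end{equation}

On the other hand, by Eq.~\eqref{dirichlet} and the Christoffel--Darboux identity, the sum $D_N(\theta+\sigma)+D_N(\theta-\sigma)$ is exponentially close to
\[
1+2\sum_{j=1}^N\cos j\sigma\cos j\theta
=\frac{\cos[(N+1)\theta]\cos N\sigma-\cos N\theta\cos[(N+1)\sigma]}{\cos\theta-\cos\sigma}.
\]
There are arbitrarily large $N$ with $|\cos[(N+1)\sigma]|\ge\frac12$, since $|\cos\xi|<\frac12$ implies $|\cos2\xi|>\frac12$. For such $N$, evaluate this expression at $\xi_l=(l-\frac12)\pi/(N+1)$, $l=1,\dots,N+1$. The values are
\[
(-1)^l\,\frac{\sin\xi_l\,\cos[(N+1)\sigma]}{\cos\xi_l-\cos\sigma}.
\]
Their moduli are at least $1/(4N+4)$, and their signs alternate except where $\xi_l$ passes $\sigma$. Hence $w(N\tau)$ has at least $N-1$ sign changes in $(0,\pi)$ and at least $2N-2$ on the circle. This contradicts Eq.~\eqref{upperw}, so Eq.~\eqref{shift} holds. The canonical result can now be stated in full.

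\medskip
\noindent\textit{At every temperature, the density of $N$ ideal fermions in a 1D box has exactly $N$ peaks and $N-1$ dips. All have nonzero curvature, and there are no other stationary points inside the box. The peaks lie above and the dips below the plateau $\tilde n_*$ given by Eqs.~\eqref{D} and \eqref{f0}. Their distances from the plateau decrease strictly from each wall to the centre.}
\medskip

The same holds for $N$ impenetrable bosons, whose energy eigenstates have the same energies and densities as those of the fermions \cite{girardeau}.

\subsection{Characterization of density oscillations in the grand canonical ensemble}
We now take the FD occupations $f_j=1/[\exp(\alpha^2j^2-\Lambda)+1]$, including $j=0$, for any real $\Lambda$ and any $\alpha>0$. They satisfy $f_j=zq_j(1-f_j)$. Define
\begin{equation}\label{us}
u(t)=e^{t\partial^2}(\pi\delta-D),\qquad s(t)=-u_\theta(t)=e^{t\partial^2}(-\pi\delta'-S).
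\end{equation}
By Eq.~\eqref{step}, $u(\tau)=D/z$ and $s(\tau)=S/z$.

Suppose, more generally, that an even or odd flow $w$ carries $-R$ into $R/z$ in time $\tau$, where $R\not\equiv0$ is analytic, and that it has $K\le2$ kicks, none at $\theta=\pi$. Since $V(-R)=V(R/z)$, Eq.~\eqref{count} gives
\begin{equation}\label{JK}
J\le K .
\end{equation}
At $\theta=\pi$, the value of an even $w$, or the slope of an odd $w$, passes continuously from some number $-r$ to $r/z$. It therefore vanishes at a time in $(0,\tau]$, which gives one multiple zero. A multiple zero with $0<\theta<\pi$ would come with its mirror image and make $J\ge3$. Thus \emph{such a flow has no multiple zero with $0<t\le\tau$ and $0<\theta<\pi$.} We use this in three ways.

First, it applies to $u$ and $s$. In particular, the zeros of $D$ and $S$ in $(0,\pi)$ are simple. Second, it applies to $u(t,\theta+\sigma)+u(t,\theta-\sigma)$, which proves Eq.~\eqref{shift}. Third, fix $0<t_0<\tau$ and take $R=cS+c's(t_0)$ with $(c,c')\ne(0,0)$. The sine coefficients of $R$ are $j(1-f_j)(cze^{-\tau j^2}+c'e^{-t_0j^2})$, so $R\not\equiv0$. The kick $-c\pi\delta'$ at time $0$ and the kick $-(c'/z)\pi\delta'$ at time $\tau-t_0$ carry $-R$ into $R/z$. No such $R$ has a multiple zero in $(0,\pi)$, so the Wronskian
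\begin{equation}\label{W}
W(t,\theta)=S(\theta)s_\theta(t,\theta)-S'(\theta)s(t,\theta)
\end{equation}
does not vanish on $(0,\tau)\times(0,\pi)$. By continuity, it has one sign there.

This allows $S$ to be compared with an elementary function. For odd $n\ge1$, let
\begin{equation}\label{kn}
k_n=\frac{\sqrt{\Lambda+in\pi}}{\alpha},\qquad
F_n(\theta)=\frac{\cos[k_n(\pi-\theta)]}{k_n\sin\pi k_n},\qquad
G_n=F_n'=\frac{\sin[k_n(\pi-\theta)]}{\sin\pi k_n},
\end{equation}
with the root in the first quadrant. The $k_n$ are the Matsubara poles of the FD function. We write $k=k_1=a+ib$. Since $e^{k_n^2\tau}=-z$ and $(1-f_j)(1+zq_j)=1$, integrating each Fourier coefficient of $u$ gives
\begin{equation}\label{transform}
\int_0^\tau e^{k_n^2t}u(t,\theta)\,dt=\frac12\sum_{j=-\infty}^{\infty}\frac{e^{ij\theta}}{j^2-k_n^2}=-\frac\pi2F_n(\theta),\qquad 0<\theta<2\pi .
\end{equation}
Differentiating the case $n=1$ and taking the imaginary part, we obtain
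\begin{equation}\label{Y}
Y(\theta)\equiv\im G_1(\theta)=\frac2\pi\int_0^\tau e^{\Lambda t/\tau}\sin\Bigl(\frac{\pi t}{\tau}\Bigr)s(t,\theta)\,dt .
\end{equation}
The weight is positive, so $SY'-S'Y$ has the sign of $W$ throughout $(0,\pi)$. From $Y(0)=0$ and $Y''(0)=-\im k^2=-\pi/\tau$, we find $SY'-S'Y=-\pi S'(0)\theta^2/(2\tau)+O(\theta^3)$ near the wall. Therefore
\begin{equation}\label{signs}
W<0,\qquad SY'-S'Y<0\qquad(0<t<\tau,\ 0<\theta<\pi).
\end{equation}

The zeros of $Y$ are determined by the phase of $G_1$. For $0<y\le1$, define
\begin{equation}\label{nu}
\begin{split}
\nu(y)&=\frac1\pi\sum_{j\ge1}\arccot\frac{(\alpha j/y)^2-\Lambda}{\pi}\\
&=ay-\frac12+\frac1\pi\arg k-\frac1\pi\arg\bigl(1-e^{2\pi iky}\bigr),
\end{split}
\end{equation}
where $\arccot$ takes values in $(0,\pi)$ and $\arg$ is the principal argument. Each line, multiplied by $-\pi$, is the continuous argument of $\sin(\pi ky)/(\pi ky)$ that vanishes as $y\to0$. For the first line this follows from Euler's product, and for the second from $\sin\pi ky=\frac i2e^{-i\pi ky}(1-e^{2\pi iky})$. Writing $\nu=\nu(1)$, we have
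\begin{equation}\label{phase}
G_1(\theta)=|G_1(\theta)|e^{i\pi\phi(\theta)},\quad \phi(\theta)=\nu-\nu\Bigl(1-\frac\theta\pi\Bigr),\quad G_1'(\pi)=-\Bigl|\frac{k}{\sin\pi k}\Bigr|e^{i\pi\nu}.
\end{equation}
By the first line of Eq.~\eqref{nu}, $\phi$ increases strictly from $0$ at the wall to $\nu$ at the centre. The zeros of $Y$ in $(0,\pi)$ are the points where $\phi$ is an integer.

By Eq.~\eqref{signs}, $Y/S$ decreases strictly on each interval $(\theta_m,\theta_{m+1})$ and has a pole at each of $\theta_1,\dots,\theta_{P-1}$. It is positive near $\theta=0$. Hence $Y$ has exactly one zero in each of the first $P-1$ intervals, and at most one in the last interval $(\theta_{P-1},\pi)$. For the coordinates $\tilde x_m=\theta_m/2\pi$ of the extrema, this means
\begin{equation}\label{positions}
m<\nu(1)-\nu(1-2\tilde x_m)<m+1,\qquad m=1,\dots,P-1 .
\end{equation}
It also gives $P-1<\nu\le P+1$.

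The count is completed by the curvature at the centre. Let
\begin{equation}\label{C}
C=-S'(\pi)=\sum_{j\ge1}(-1)^{j-1}j^2f_j .
\end{equation}
If $C\ne0$, its sign is that of $S$ on the last interval, namely $(-1)^{P-1}$. If in addition $\nu$ is an integer, then $Y'(\pi)=0$ by Eq.~\eqref{phase}. In that case $Y/S$ decreases to $0$ on the last interval, $Y$ has no zero there, and $P=\nu$.

If $C=0$, then $(\tau,\pi)$ is a multiple zero of $s$, and by Eq.~\eqref{JK} with $K=1$ it is the only one. Thus $s_\theta(t,\pi)\ne0$ for $0<t<\tau$, and Eq.~\eqref{Y} gives $Y'(\pi)\ne0$. It follows that $\nu$ is not an integer and that $Y/S$ decreases to $-\infty$ on the last interval. So $Y$ has a zero there, and $P=\lfloor\nu\rfloor$. Altogether,
\begin{equation}\label{grand}
|P-\nu|<1,\qquad
P\ \text{is}\ \begin{cases}\text{odd}, & C>0,\\ \text{even}, & C<0,\\ \lfloor\nu\rfloor, & C=0 .\end{cases}
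\end{equation}
At most two integers satisfy the inequality, and they are consecutive, so Eq.~\eqref{grand} determines $P$ uniquely.

Next, we show that $P$ is nondecreasing in $\Lambda$ at fixed $\alpha$. Let $S_1$ and $S_2$ belong to fugacities $z_1<z_2$. Choose signs $c_1,c_2$ such that $c_1S_1$ and $c_2S_2$ are positive on an interval $[\pi-\eta,\pi)$. For any integer $l$, set
\[
R_l=c_1z_1^{-l}S_1+c_2z_2^{-l}S_2 .
\]
One kick at $\theta=0$, followed by the heat flow for a time $\tau$, carries $-R_l$ into $R_{l+1}$. The slopes $R_l'(\pi)$ are either all negative or all zero, so this flow has a multiple zero at $\theta=\pi$. Eq.~\eqref{count} then gives $V(R_{l+1})\le V(R_l)$. As $l\to+\infty$, we have $z_1^lR_l\to c_1S_1$, so eventually $V(R_l)\ge V(S_1)$. As $l\to-\infty$, we have $z_2^lR_l\to c_2S_2$ together with the first derivative. The zeros of $S_2$ in $[0,\pi-\eta]$ are simple and $R_l>0$ on $[\pi-\eta,\pi)$, so eventually $V(R_l)=V(S_2)$. Hence $V(S_1)\le V(S_2)$, as claimed.

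Finally, we prove Eq.~\eqref{alt} by induction. It holds for $m=0$. Assume it for some $m\le P-2$, and let $g(t)$ be the minimum of $(-1)^mu(t,\theta)$ over $[\theta_m,\theta_{m+1}]$. For $1\le l\le P-1$ and $0<t<\tau$, the inequality $W(t,\theta_l)<0$ shows that $s=-u_\theta$ has sign $(-1)^l$ at $\theta_l$. So the minimum is not attained at an endpoint. For $m=0$, the left endpoint is excluded because $u(t)$ has positive Fourier coefficients and hence a strict maximum at $\theta=0$. Since $u$ has no multiple zero in $(0,\pi)$, it follows that $g(t)\ne0$ for $0<t<\tau$.

As $t\to0$, $u\to-D$ on $(0,\pi)$, so the induction hypothesis makes $g(t)$ negative for small $t$. By continuity, $g(\tau)\le0$. Since $(-1)^mD$ decreases on the interval, $g(\tau)=(-1)^mD(\theta_{m+1})/z$. This cannot vanish, because the zeros of $D$ in $(0,\pi)$ are simple. Eq.~\eqref{alt} follows, and with it Eq.~\eqref{decay}. The grand canonical result is therefore as follows.

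\medskip
\noindent\textit{For every real $\Lambda$ and every $\alpha>0$, the number of peaks is given by Eq.~\eqref{grand} and is nondecreasing in $\Lambda$. Every stationary point between a wall and the centre has nonzero curvature, and its position satisfies Eq.~\eqref{positions}. Among these points, the peaks lie above and the dips below the plateau $\tilde n_*=1+1/[2N(1+e^{-\Lambda})]$. The distances of the extrema from the plateau decrease strictly from each wall up to and including the centre.}
\medskip

In particular, as $\Lambda$ and $\alpha$ vary, extrema can appear or disappear only at the centre of the box.

\subsection{Analytical expressions and comparison with earlier approximations}
Away from the walls, the grand canonical results can be sharpened. For $0<\theta<2\pi$, the rule $u(t+\tau)=-u(t)/z$ continues $u$ smoothly in $t$. Thus $e^{\Lambda t/\tau}u$ is smooth and antiperiodic, and Eq.~\eqref{transform} gives its Fourier coefficients. Summing the series at $t=0$ recovers the usual Matsubara representation \cite{matsubara}, which here reads
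\begin{equation}\label{series}
\tilde n=\tilde n_*-\frac{\pi}{N\alpha^2}\sum_{n=1,3,\dots}\re F_n(\theta),\qquad
S=-\frac{\pi}{\alpha^2}\sum_{n=1,3,\dots}\re G_n(\theta).
\end{equation}
With $b_n=\im k_n$, it provides the rigorous envelope
\begin{equation}\label{envelope}
|\tilde n-\tilde n_*|\le\frac{\pi}{N\alpha^2}\sum_{n=1,3,\dots}\frac{\cosh[\pi b_n(1-2\tilde x)]}{|k_n\sin\pi k_n|}.
\end{equation}

To compare the terms of $S$, write $G_n=e^{ik_n\theta}(1-e^{2ik_n\xi})/(1-e^{2\pi ik_n})$ with $\xi=\pi-\theta$. Since $b_n$ increases with $n$, for $0<\theta<\pi$ we have
\[
|1-e^{2ik_n\xi}|\le2|k_n|\int_0^\xi e^{-2b\xi'}d\xi'\le\frac{|k_n|}{b}\,|1-e^{2ik\xi}|,
\qquad
\frac{|1-e^{2\pi ik}|}{|1-e^{2\pi ik_n}|}\le\coth\pi b .
\]
Consequently,
\begin{equation}\label{eps}
\sum_{n=3,5,\dots}\frac{|G_n(\theta)|}{|G_1(\theta)|}\le\epsilon(\theta)\equiv\coth(\pi b)\sum_{n=3,5,\dots}\frac{|k_n|}{b}\,e^{-(b_n-b)\theta}.
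\end{equation}
At a zero of $S$, Eq.~\eqref{series} then gives $|\cos\pi\phi|\le\epsilon$. Eq.~\eqref{positions} tells us which half-integer is nearest to $\phi$, so
\begin{equation}\label{sharp}
\Bigl|\nu(1)-\nu(1-2\tilde x_m)-m-\frac12\Bigr|\le\frac12\,\epsilon(2\pi\tilde x_m).
\end{equation}
Letting $\theta\to\pi$ in Eq.~\eqref{eps} bounds the ratios $|G_n'(\pi)/G_1'(\pi)|$ in the same way. Hence $C$ has the sign of $-\cos\pi\nu$ whenever $|\cos\pi\nu|>\epsilon(\pi)$, and Eq.~\eqref{grand} becomes
\begin{equation}\label{round}
|\cos\pi\nu|>\epsilon(\pi)\ \Rightarrow\ P=\Bigl\lfloor\nu+\frac12\Bigr\rfloor .
\end{equation}
At fixed $\Lambda$, $\epsilon(\pi)$ is exponentially small in $1/\alpha$. Under weak confinement, $P$ is thus the integer nearest to $\nu$, except possibly in exponentially narrow windows around half-integer $\nu$.

These expressions show how far the formulas of Ref.~\cite{fsa} are valid. The number $\lfloor\sqrt\Lambda/\alpha\rfloor$ and the positions $(m+\frac12)\alpha/(2\sqrt\Lambda)$ given there are built on the wavenumber $\sqrt\Lambda/\alpha$. By Eq.~\eqref{nu}, $|\nu-a|<1$, so the wavenumber that actually governs the count is
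\begin{equation}\label{a}
a=\frac1\alpha\sqrt{\frac{\Lambda+\sqrt{\Lambda^2+\pi^2}}{2}}
=\frac{\sqrt\Lambda}{\alpha}\Bigl[1+\frac{\pi^2}{8\Lambda^2}+O(\Lambda^{-4})\Bigr],
\end{equation}
where the expansion is for large $\Lambda$. In a degenerate gas, the earlier count therefore has a bounded error if $\alpha\Lambda^{3/2}$ stays bounded below. At any fixed $\Lambda>0$, its error grows without bound as $\alpha\to0$. For example, at $\Lambda=20$ and $\alpha=10^{-3}$ it gives $4472$ peaks, whereas $\nu\approx4485.3$. Eq.~\eqref{grand} also covers $\Lambda\le0$, where the earlier formulas do not apply.

The two ensembles do not give the same number of peaks per particle, even in the thermodynamic limit. In the canonical ensemble, $P/N=1$ by Eq.~\eqref{canonical}. In the grand canonical ensemble, $\alpha N$ is a Riemann sum, and
\begin{equation}\label{ratio}
\lim_{\alpha\to0}\frac PN=\frac{\re\sqrt{\Lambda+i\pi}}{\int_0^\infty\bigl(e^{p^2-\Lambda}+1\bigr)^{-1}dp}.
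\end{equation}
By the Sommerfeld expansion, this ratio is $1+\pi^2/(6\Lambda^2)+O(\Lambda^{-4})$ for large $\Lambda$. It diverges as $\Lambda\to-\infty$. There is no conflict with the equivalence of ensembles for local averages, because the count includes peaks of arbitrarily small height.

\section{Conclusion}
In this study, the density oscillations of an ideal Fermi gas in a 1D box were characterized for all temperatures and confinements. With a fixed particle number, heating never removes a peak, and $N$ fermions always produce exactly $N$ of them. With a fixed chemical potential, the number of peaks is given by Eq.~\eqref{grand}, and their positions are enclosed by Eqs.~\eqref{positions} and \eqref{sharp}. In both cases, the oscillations take place about an explicit plateau and weaken strictly towards the centre.

These statements concern the exact profile. As Eq.~\eqref{envelope} shows for FD statistics, peaks far from the walls can be exponentially small, and a measurement of finite resolution will then detect only the outer ones. The proofs use the fact that $\sin^2(\pi j\tilde x)$ is a constant plus a single Fourier mode, whose decay rate under the heat flow is proportional to the energy of level $j$. No claim is made for smooth traps, finite interactions or higher dimensions. For the box, the results provide exact conditions against which approximate finite-temperature densities can be tested.

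\end{document}
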